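\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NB}{\mathcal{N}_{\mathrm{BLP}}}
\newcommand{\NH}{\mathcal{N}_{\mathrm{H}}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{\bf The exact trace distance non-Markovianity of generalized Weyl dephasing channels in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\;
The Breuer-Laine-Piilo (BLP) measure of non-Markovianity is a maximum over all pairs of initial states, which is rarely known beyond the qubit. For a $d$-dimensional Weyl dephasing channel with perturbation parameter $\alpha$, Xu {\it et al.} [arXiv:2503.10338] obtained the value $\alpha/d$ from mutually unbiased bases (MUBs) and left the unrestricted maximization open. We solve this problem in every dimension, with mixed states included. The value $\alpha/d$ is exact for $d=2,3$ and is strictly exceeded for every $d\geq4$. For even $d$ the measure equals $\frac{\alpha}{d}\big[1+q/(3+2\sqrt{2+q})\big]$ with $q=\frac{(d-2)\alpha}{2(d+\alpha)}$, and for odd $d\geq5$ it is the maximum of an explicit concave function of one variable. The key result is that every pair of states is dominated, at all dephasing strengths simultaneously, by a member of a one-parameter family of pure pairs. This determines the measure for every decoherence function whose revivals start from complete dephasing, and it decides exactly when MUBs are optimal. We also find the Helstrom version of the measure for the perturbed channel in closed form, and the large-$d$ limit of the BLP measure for revivals from partial dephasing.

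\smallskip
\noindent{\bf Keywords}: Quantum non-Markovianity, Generalized Weyl channels, Trace distance, Optimal state pairs

\section{Introduction}\label{sec:1}

An open quantum system loses information to its environment. When the environment has memory, part of this information can return, and the dynamics is called non-Markovian \cite{Riv2014,Bre2016}. The evolution is described by a family of completely positive and trace-preserving (CPTP) maps $\E(p)$, where $p$ is time or an increasing function of time. Memory can be detected through the failure of CP divisibility \cite{Riv2010,Hall2014} or through the growth of distinguishability \cite{BLP2009}.

The second approach uses the trace distance $D(\rho_1,\rho_2)=\frac12\|\rho_1-\rho_2\|_1$. Write $\mathrm{Var}^+$ for the total increase of a function of $p$, that is, the sum of its increments over the intervals where it grows. The Breuer-Laine-Piilo (BLP) measure is
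\begin{equation}\label{BLP}
\NB=\sup_{\rho_1,\rho_2}\mathrm{Var}^+\,D\big[\E(p)(\rho_1),\E(p)(\rho_2)\big].
\end{equation}
The difficulty lies in the optimization. Wi{\ss}mann {\it et al.} proved that optimal pairs are orthogonal, and showed by a three-level example that they need not be pure \cite{Wis2012}. Analytic solutions are available for several two-level models \cite{Mak2015,Shr2018,Con2026}, while for larger systems one commonly searches over pairs numerically \cite{Add2013}.

Shrikant, Srikanth and Banerjee constructed a non-Markovian qubit dephasing channel by perturbing the Kraus operators with a parameter $\alpha$, and found $\NB=\alpha/2$ \cite{Shr2018}. Xu, Li, Li, Jiao and Zheng extended the construction to dimension $d$ by means of the diagonal Weyl operators \cite{Xu2025}. They determined the Choi matrix of the intermediate map and the decoherence rates. For the BLP measure they restricted the initial pair to orthogonal vectors from mutually unbiased bases (MUBs) and obtained $\alpha/d$. This is a lower bound on Eq.~\eqref{BLP}, and they posed the treatment of general initial states as an open problem. Later studies have addressed the divisibility and convex structure of Weyl maps \cite{Xu2026} and the revival of correlations under qudit dephasing \cite{Akh2026}. To our knowledge, $\alpha/d$ has remained the best result for the BLP measure of this channel when $d\geq3$.

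In this paper we carry out the full optimization. The optimal pairs change their form at $d=4$. From this dimension on, the two states should have slightly different populations, so that they stay partly distinguishable even when the dephasing is complete.

The paper is arranged in the following way. Sec.~\ref{sec:2} recalls the channel and expresses the measure through revivals of the trace distance. In Sec.~\ref{sec:3} we introduce a family of pure pairs and state that it dominates all other pairs. Sec.~\ref{sec:4} gives the exact BLP measure, first for the channel of Ref.~\cite{Xu2025} and then for repeated revivals. Sec.~\ref{sec:5} treats unequal prior probabilities, and Sec.~\ref{sec:6} treats revivals from partial dephasing. We conclude in Sec.~\ref{sec:7}. The proofs are in the appendices.

\section{Weyl dephasing channels and the revival of trace distance}\label{sec:2}

The diagonal Weyl operators on $\mathbb{C}^d$ are the powers of $Z=\sum_{k=0}^{d-1}e^{2\pi\mathrm{i}k/d}\proj{k}$. Averaging over them gives the complete dephasing map $\Delta(X)=\frac1d\sum_{j=0}^{d-1}Z^jXZ^{-j}$, which keeps only the diagonal of $X$. For a real number $G$, define
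\begin{equation}\label{channel}
\E_G(X)=\frac{1+(d-1)G}{d}\,X+\frac{1-G}{d}\sum_{j=1}^{d-1}Z^jXZ^{-j}=GX+(1-G)\Delta(X).
\end{equation}
This map multiplies every off-diagonal entry by $G$. It is CPTP exactly when
$$G\in I_d:=\Big[-\frac1{d-1},\,1\Big].$$
We consider dynamics $\E(p)=\E_{G(p)}$, where the decoherence function $G(p)\in I_d$ is continuous and $G(0)=1$. The perturbed channel of Ref.~\cite{Xu2025} is the case
\begin{equation}\label{Gp}
G(p)=\frac{d-1}{d}\alpha p^2-(1+\alpha)p+1,\qquad 0\leq p\leq1,\quad 0<\alpha\leq1 .
\end{equation}
This function decreases from $1$ to $G(1)=-\alpha/d$. Its zero is the singular point of the intermediate map.

For a pair of states, put
\begin{equation}\label{revival}
f(G)=\tfrac12\|\E_G(\rho_1-\rho_2)\|_1,\qquad R(G)=f(G)-f(0).
\end{equation}
We call $R$ the {\it revival} of the pair. The function $f$ is convex. Since $\Delta\E_G=\Delta$ and $\Delta$ contracts the trace norm, $f(G)\geq f(0)$. Hence $f$ is a nondecreasing function of $|G|$ on each side of $G=0$, and for Eq.~\eqref{Gp} we have
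\begin{equation}\label{BLP-R}
\NB=\max_{\rho_1,\rho_2}R(-\alpha/d).
\end{equation}

We use two elementary facts. First, it suffices to consider orthogonal pairs \cite{Wis2012}. Indeed, if $\rho_1\neq\rho_2$, the positive and negative parts of $(\rho_1-\rho_2)/f(1)$ are orthogonal states, and passing to them multiplies $f$ and $R$ by $1/f(1)\geq1$. Second, an orthogonal pair with equal populations has $\Delta(\rho_1-\rho_2)=0$, so that
\begin{equation}\label{MUB}
R(G)=|G|.
\end{equation}
This applies to any two vectors of a basis that is unbiased to the computational basis. We call these {\it MUB pairs}. Eq.~\eqref{MUB} reproduces the value $\alpha/d$ of Ref.~\cite{Xu2025}.

Throughout, $(u)_+=\max\{u,0\}$. For negative $G\in I_d$ we write
\begin{equation}\label{m-def}
G=-g,\qquad m=1+\frac1g\geq d,\qquad\text{so that}\quad \E_{-g}(X)=-g\,[X-m\Delta(X)].
\end{equation}

\section{A special class of initial pairs and the maximal revival}\label{sec:3}

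\subsection{A special class of initial pairs}

Let $d\geq4$. Divide the levels $2,\ldots,d-1$ into two sets $S_1$ and $S_2$ of sizes
$$n_1=\lfloor d/2\rfloor-1,\qquad n_2=\lceil d/2\rceil-1 .$$
Put $|u_k\rangle=n_k^{-1/2}\sum_{i\in S_k}|i\rangle$ and $|\chi_{1,2}\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. For $0\leq y\leq1$, consider the orthogonal pure states
\begin{equation}\label{family}
|\psi_k\rangle=\sqrt{1-y}\,|\chi_k\rangle+\sqrt y\,|u_k\rangle,\qquad k=1,2 .
\end{equation}
They share the levels $0$ and $1$, and each has a private set of levels with total weight $y$. To express their revival, define for $q>0$
\begin{equation}\label{ell}
\ell(q,y)=\frac12\left[1-\frac yq+\sqrt{\Big(1+\frac yq\Big)^2-\frac{4y^2}{q}}\,\right],
\end{equation}
and set $\ell(0,y)=1-y$. In Appendix A we show that the revival of the pair \eqref{family} is
\begin{equation}\label{Ry}
R_y(G)=
\begin{cases}
G\,(1-y),& 0\leq G\leq1,\\[2pt]
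g\,\big[\,y-1+\ell(n_1/m,y)+\ell(n_2/m,y)\,\big],& G=-g<0 .
\end{cases}
\end{equation}
In particular, $R_0(G)=|G|$ is the revival of an MUB pair.

\subsection{The maximal revival}

Our main result compares an arbitrary pair with this family.

\begin{theorem}\label{Thm1}
Let $\rho_1,\rho_2$ be any two states on $\mathbb{C}^d$, pure or mixed, and let $R$ be their revival.
\begin{enumerate}
\item[\rm(i)] If $d=2$ or $d=3$, then $R(G)\leq|G|$ for all $G\in I_d$.
\item[\rm(ii)] If $d\geq4$, there is a number $y\in[0,\frac12-\frac1d]$, depending only on the pair, such that
$$R(G)\leq R_y(G)\qquad\text{for all } G\in I_d .$$
\end{enumerate}
\end{theorem}
Appendix B contains the proof.

{\sf Remark 1:} The number $y$ does not depend on $G$. This matters when there are several revivals, because Eq.~\eqref{BLP} requires a single pair for the whole evolution.

\subsection{A simple case of $d=4$}

Take $d=4$ and $\alpha=1$, so that $G(1)=-\frac14$. For $y=\frac19$ the pair \eqref{family} is
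$$|\psi_1\rangle=\tfrac13(2,2,1,0)^T,\qquad|\psi_2\rangle=\tfrac13(2,-2,0,1)^T .$$
At the singular point only the populations survive, and the trace distance is $\frac19$. At $p=1$, in the basis $\{|\chi_1\rangle,|2\rangle,|\chi_2\rangle,|3\rangle\}$, the difference of the evolved states is $K\oplus(-K)$ with
$$K=\frac19\begin{pmatrix}-2&-1/\sqrt2\\-1/\sqrt2&1\end{pmatrix},\qquad\|K\|_1=\frac{\sqrt{11}}9 .$$
The trace distance therefore increases by $(\sqrt{11}-1)/9\approx0.2574$, which exceeds the MUB value $\frac14$.

\section{The exact BLP measure}\label{sec:4}

\subsection{The perturbed Weyl channel}

Define
\begin{equation}\label{Gamma}
q_d=\frac{(d-2)\alpha}{2(d+\alpha)},\qquad \Gamma(q)=1+\frac{q}{3+2\sqrt{2+q}} .
\end{equation}

\begin{theorem}\label{Thm2}
For the dynamics \eqref{Gp}, the BLP measure over all pairs of states is as follows.
\begin{enumerate}
\item[\rm(i)] For $d=2,3$, one has $\NB=\alpha/d$.
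\item[\rm(ii)] For even $d\geq4$,
\begin{equation}\label{even}
\NB=\frac\alpha d\,\Gamma(q_d).
\end{equation}
The pair \eqref{family} with $y=\frac{q_d(s+2)}{s(2s+3)}$ and $s=\sqrt{2+q_d}$ is optimal.
\item[\rm(iii)] For odd $d\geq5$,
\begin{equation}\label{odd}
\NB=\frac\alpha d\max_{0\leq y\leq1}\left[y-1+\ell\Big(\frac{(d-3)\alpha}{2(d+\alpha)},y\Big)+\ell\Big(\frac{(d-1)\alpha}{2(d+\alpha)},y\Big)\right].
\end{equation}
The function in brackets is concave, and the pair \eqref{family} at its maximum is optimal. Moreover,
\begin{equation}\label{odd-bounds}
\frac\alpha d\,\Gamma\Big(q_d-\frac{q_d}{(d-2)^2}\Big)\leq\NB\leq\frac\alpha d\,\Gamma(q_d).
\end{equation}
\end{enumerate}
In particular, $\NB>\alpha/d$ for all $d\geq4$ and all $\alpha\in(0,1]$.
\end{theorem}
We prove this in Appendix C. The case $d=2$ is due to Ref.~\cite{Shr2018}, and the lower bound for $d=3$ is due to Ref.~\cite{Xu2025}.

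{\it Example 1:} For $d=4$ and $\alpha=1$, Eq.~\eqref{even} gives $\NB=\frac14\Gamma(\frac15)\approx0.2584$. The relative correction to the MUB value is modest, but it persists in high dimension. As $d\to\infty$, the ratio of $\NB$ to $\alpha/d$ tends to $\Gamma(\alpha/2)$, which is $(\sqrt{10}-1)/2\approx1.081$ for $\alpha=1$.

{\sf Remark 2:} By Eq.~\eqref{MUB}, no pair with equal populations is optimal when $d\geq4$. Thus an optimal pair never becomes indistinguishable during the evolution.

\subsection{Repeated revivals}

We say that {\it the revivals start from complete dephasing} if the range of $p$ splits into a finite or infinite sequence of consecutive intervals of two kinds. On an interval of the first kind, $|G(p)|$ is nonincreasing. On an interval of the second kind, $|G(p)|$ is nondecreasing and starts from $0$. Let $G_1,G_2,\ldots$ be the final values of $G$ on the intervals of the second kind. We assume that
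$$B_+=\sum_{G_j>0}G_j\qquad\text{and}\qquad B_-=\sum_{G_j<0}|G_j|$$
are finite. An MUB pair then yields the value $B_++B_-$.

\begin{theorem}\label{Thm3}
Suppose that the revivals start from complete dephasing. For $d=2,3$, one has $\NB=B_++B_-$. For $d\geq4$,
\begin{equation}\label{multi}
\NB=\max_{0\leq y\leq1}\sum_jR_y(G_j),
\end{equation}
where the sum is concave in $y$. MUB pairs are optimal if and only if $d\leq3$ or $B_+\geq B_-$.
\end{theorem}
The proof is also in Appendix C.

{\it Example 2:} Let $G(p)=e^{-\nu p}\big(\cos\omega p+\frac\nu\omega\sin\omega p\big)$ for $p\geq0$, with $\nu,\omega>0$. This is the form familiar from random telegraph noise \cite{Daf2004}. Here $G_j=(-g)^j$ with $g=e^{-\pi\nu/\omega}$, and the maps are CPTP when $g\leq1/(d-1)$. Since $B_+=gB_-<B_-$, the MUB value $g/(1-g)$ is exact for $d\leq3$ and is strictly exceeded for every $d\geq4$.

\section{Quantifying non-Markovianity by the Helstrom matrix}\label{sec:5}

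If the two states are prepared with probabilities $\pi_1$ and $\pi_2=1-\pi_1$, their distinguishability is the trace norm of the Helstrom matrix $\pi_1\rho_1-\pi_2\rho_2$. This leads to the generalized measure \cite{Chr2011,Wis2015}
\begin{equation}
\NH=\sup_{\pi_k,\rho_k}\mathrm{Var}^+\,\big\|\E(p)(\pi_1\rho_1-\pi_2\rho_2)\big\|_1 .
\end{equation}
Restricting to $\pi_1=\pi_2=\frac12$ gives back Eq.~\eqref{BLP}.

\begin{theorem}\label{Thm4}
For the dynamics \eqref{Gp} and every $d\geq2$,
\begin{equation}\label{Helstrom}
\NH=\frac\alpha d\cdot\frac1{1-(3-2\sqrt2)\,q_d}.
\end{equation}
\end{theorem}
Appendix D gives the proof and an optimal ensemble.

{\sf Remark 3:} For $q>0$ one has $\Gamma(q)<1+(3-2\sqrt2)q$. Theorems \ref{Thm2} and \ref{Thm4} therefore give
$$
\frac\alpha d=\NB=\NH\ \ (d=2),\qquad
\frac\alpha d=\NB<\NH\ \ (d=3),\qquad
\frac\alpha d<\NB<\NH\ \ (d\geq4).
$$

\section{Revivals from partial dephasing}\label{sec:6}

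The coherence may also revive before it has vanished. Suppose that $G(p)\in[0,1]$ has finitely many intervals of monotonicity. For $0\leq a\leq1$, let
$$V(a)=\mathrm{Var}^+\max\{G(p),a\}$$
be the total increase of $G$ above the level $a$. An MUB pair yields $V(0)$. In this setting we obtain two bounds that meet as $d\to\infty$.

\begin{theorem}\label{Thm5}
Let $d\geq4$ and $C_d=2-1/\lfloor d/2\rfloor-1/\lceil d/2\rceil$. Then
\begin{equation}\label{partial}
\max_{0\leq a\leq1}\frac{V(a)}{1-a+a/C_d}\;\leq\;\NB\;\leq\;\max_{0\leq a\leq1}\frac{V(a)}{1-a/2}.
\end{equation}
The lower bound is at least $C_d/2$ times the upper bound. Hence, for a fixed function $G$, the measure converges to the upper bound as $d\to\infty$.
\end{theorem}
This is proved in Appendix E. The factor $2$ has the same origin as in the result of Bhatia, Choi and Davis that deleting the diagonal of a matrix can almost double its norm \cite{BCD1989}.

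{\it Example 3:} If $G$ falls from $1$ to $a$ and then rises to $b$, the limit is $2(b-a)/(2-a)$. For $a$ close to $1$, this is almost twice the MUB value $b-a$.

\section{Conclusions and discussions}\label{sec:7}

We have solved the optimization over initial states for the generalized Weyl channel of Ref.~\cite{Xu2025}. MUB pairs are optimal for qubits and qutrits. In every higher dimension they are beaten by pure states that share two levels and divide the other levels between them. The same family is optimal whenever the revivals start from complete dephasing, and the sign of $B_--B_+$ decides whether it improves on MUBs. For the perturbed channel we have also determined the Helstrom version of the measure, which separates from the BLP measure at $d=3$.

For revivals from partial dephasing, our result is exact only in the limit $d\to\infty$, and the value in a fixed dimension remains open. Another natural problem is to allow unequal weights of the Weyl operators, so that different coherences evolve differently.

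\appendix

\section*{Appendix A. The function $\ell$ and the derivation of Eq.~\eqref{Ry}}

For $q>0$, the number $\ell(q,y)$ is the larger eigenvalue of
\begin{equation}\label{block}
\begin{pmatrix}1-y&\sqrt{y(1-y)}\\ \sqrt{y(1-y)}&y-y/q\end{pmatrix},
\end{equation}
a matrix with trace $1-y/q$ and determinant $-y(1-y)/q\leq0$.

\begin{lemma}\label{lem:ell}
In {\rm(a)--(c)}, let $0<y<1$ and $q\geq0$.
\begin{enumerate}
\item[\rm(a)] The number $\ell=\ell(q,y)$ is the unique positive solution of
\begin{equation}\label{secular}
\frac{1-y}{\ell}+\frac{qy}{q\ell+y}=1,
\end{equation}
whose left side decreases strictly in $\ell$. It is continuous and increasing in $q$, and $1-y\leq\ell<1$.
\item[\rm(b)] $\ell(q,y)\leq1-y+(y+q)/4$.
\item[\rm(c)] For $q>0$, $\ell$ is convex as a function of $1/q$. If $y\leq\frac12$, it is concave in $q\geq0$.
\item[\rm(d)] For $q>0$, $\ell$ is concave in $y\in[0,1]$, with $\ell(q,0)=1$ and $\partial_y\ell(q,0)=0$.
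\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $q>0$, Eq.~\eqref{secular} is the characteristic equation of \eqref{block}, and for $q=0$ its solution is $1-y$. The left side decreases in $\ell$ and increases in $q$. It is at least $1$ at $\ell=1-y$ and less than $1$ at $\ell=1$.

(b) By Eq.~\eqref{secular}, $\ell-1+y=\frac{y\cdot q\ell}{y+q\ell}\leq\frac{y+q\ell}4\leq\frac{y+q}4$.

(c) The matrix \eqref{block} is affine in $1/q$, and the largest eigenvalue is a convex function of a Hermitian matrix. Next, solving Eq.~\eqref{secular} for $q$ gives
$$q=y\Big[\frac{y}{1-\ell}-\frac{1-y}{\ell}\Big],\qquad
\frac{\mathrm{d}^2q}{\mathrm{d}\ell^2}=2y\Big[\frac{y}{(1-\ell)^3}-\frac{1-y}{\ell^3}\Big]\geq2y\Big[\frac1{y^2}-\frac1{(1-y)^2}\Big],$$
where we used $\ell\geq1-y$. For $y\leq\frac12$, the function $q(\ell)$ is thus increasing and convex, so its inverse is concave.

(d) The radicand in Eq.~\eqref{ell} is the product of the two functions $1-y+y(1\pm q^{-1/2})^2$. They are affine and nonnegative on $[0,1]$, so their geometric mean is concave. The values at $y=0$ follow from Eq.~\eqref{ell}.
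\end{proof}

We now derive Eq.~\eqref{Ry}. Let $\Pi_k$ be the projector onto the levels in $S_k$, and let $X=\proj{\psi_1}-\proj{\psi_2}$. The populations of the levels $0$ and $1$ cancel in $X$. Therefore
$$\E_G(X)=M_1-M_2,\qquad M_k=G\proj{\psi_k}+(1-G)\frac{y}{n_k}\Pi_k .$$
The operators $M_1$ and $M_2$ have orthogonal supports, so $f(G)=\frac12(\|M_1\|_1+\|M_2\|_1)$ and $f(0)=y$.

For $0\leq G\leq1$, both operators are positive and $f(G)=G+(1-G)y$. For $G=-g$, we have $-M_k/g=\proj{\psi_k}-(my/n_k)\Pi_k$. This operator acts as \eqref{block}, with $q=n_k/m$, on the span of $|\chi_k\rangle$ and $|u_k\rangle$. It is negative semidefinite on the orthogonal complement, and its trace is $1-my$. Hence $\|M_k\|_1=g[2\ell(n_k/m,y)-1+my]$. Subtracting $f(0)=y=g(m-1)y$ gives Eq.~\eqref{Ry}.

\section*{Appendix B. The proof of Theorem \ref{Thm1}}

The first lemma combines two standard tools: Schur multiplication by a correlation matrix is a channel \cite{Wat2018}, and the eigenvalues of a rank-one perturbation obey a secular equation \cite{Gol1973}.

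\begin{lemma}\label{lem:rank}
Let $A\geq0$ have diagonal entries $A_{ii}=r_i+a_i$ with $r_i,a_i\geq0$. Let $M=\mathrm{diag}(a_i)$ and $m>0$. Then there is $\lambda\in[0,\tr A]$ such that
\begin{equation}\label{rank-1}
\|A-mM\|_1\leq2\lambda-\tr A+m\tr M,
\end{equation}
and either $\lambda=0$ or
\begin{equation}\label{rank-2}
\lambda=\sum_ir_i+\sum_i\frac{a_i(\lambda-mr_i)}{\lambda+ma_i}.
\end{equation}
\end{lemma}

\begin{proof}
Put $|\xi\rangle=\sum_i\sqrt{A_{ii}}\,|i\rangle$. Define $C_{ij}=A_{ij}/\sqrt{A_{ii}A_{jj}}$ if $A_{ii}A_{jj}>0$, and $C_{ij}=\delta_{ij}$ otherwise. The matrix $C$ is positive semidefinite with unit diagonal, so entrywise multiplication by $C$ is a CPTP map. This map fixes $M$ and sends $\proj\xi$ to $A$. Hence
$$\|A-mM\|_1\leq\big\|\proj\xi-mM\big\|_1 .$$
The operator on the right has at most one positive eigenvalue. Call it $\lambda$, and put $\lambda=0$ if there is none. Then $\lambda\leq\tr A$ and Eq.~\eqref{rank-1} holds.

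If $\lambda>0$, its eigenvector satisfies $(\lambda+mM)|v\rangle=|\xi\rangle\langle\xi|v\rangle$, which forces $\langle\xi|v\rangle\neq0$. It follows that $\sum_i(r_i+a_i)/(\lambda+ma_i)=1$. Multiplying by $\lambda$ and using
$$\frac{\lambda(r_i+a_i)}{\lambda+ma_i}=r_i+\frac{a_i(\lambda-mr_i)}{\lambda+ma_i}$$
gives Eq.~\eqref{rank-2}.
\end{proof}

By Sec.~\ref{sec:2}, we may assume that $\rho_1$ and $\rho_2$ are orthogonal. Put $X=\rho_1-\rho_2$ and
$$x_i=X_{ii},\qquad r_i=\min\{(\rho_1)_{ii},(\rho_2)_{ii}\},\qquad x=f(0)=\sum_i(x_i)_+=\sum_i(-x_i)_+ .$$
Orthogonality implies that $\rho_1+\rho_2$ is bounded by the identity. Thus
\begin{equation}\label{r-facts}
\sum_ir_i=1-x,\qquad r_i\leq\tfrac12 .
\end{equation}
If $x=0$, then $R(G)=|G|$. If $x=1$, then $R=0$ on $I_d$. In both cases the theorem holds with $y=0$, so we assume $0<x<1$ from now on. Define the weights
\begin{equation}
w_i=(1-d\,r_i)_+,\qquad k_1=\sum_{x_i>0}w_i,\qquad k_2=\sum_{x_i<0}w_i .
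\end{equation}
The numbers $k_1$ and $k_2$ play the role of the sizes of the private sets in Eq.~\eqref{family}. They do not depend on $G$.

\begin{lemma}\label{lem:key}
For every $g\in(0,\frac1{d-1}]$,
\begin{align}
R(-g)/g&\leq x-1+\ell(k_1/m,x)+\ell(k_2/m,x),\label{key-1}\\
R(-g)/g&\leq1+(k_1+k_2-1)\,x.\label{key-2}
\end{align}
\end{lemma}

\begin{proof}
Let $D_1=\mathrm{diag}((x_i)_+)$ and $D_2=\mathrm{diag}((-x_i)_+)$. Then
$$X-m\Delta(X)=(\rho_1-mD_1)-(\rho_2-mD_2).$$
Apply Lemma \ref{lem:rank} to the two terms, and call the resulting numbers $\lambda_1,\lambda_2\in[0,1]$. By Eq.~\eqref{m-def} and the triangle inequality,
\begin{equation}\label{triangle}
R(-g)/g=\tfrac12\|X-m\Delta(X)\|_1-(m-1)x\leq x-1+\lambda_1+\lambda_2 .
\end{equation}
By symmetry, it suffices to show that $\lambda=\lambda_1$ satisfies $\lambda\leq\ell(k_1/m,x)$ and $\lambda\leq1-x+k_1x$. We may assume $\lambda>0$. Since $m\geq d\geq d\lambda$, we have $\lambda-mr_i\leq\lambda w_i$. Eq.~\eqref{rank-2} now gives
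$$\lambda\leq1-x+\sum_{x_i>0}w_i\,\varphi(x_i),\qquad\varphi(u)=\frac{\lambda u}{\lambda+mu}.$$
The bound $\varphi(x_i)\leq x_i\leq x$ yields $\lambda\leq1-x+k_1x$. This also proves the other claim if $k_1=0$.

Let $k_1>0$ and $q=k_1/m$. The function $\varphi$ is concave and increasing, and $\sum_{x_i>0}w_ix_i\leq x$. By Jensen's inequality,
$$\lambda\leq1-x+k_1\varphi(x/k_1)=1-x+\frac{qx\lambda}{q\lambda+x}.$$
Dividing by $\lambda$ and using Lemma \ref{lem:ell}(a), we obtain $\lambda\leq\ell(q,x)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $c=\frac12-\frac1d$. At least one of the following statements holds.
\begin{enumerate}
\item[\rm(A)] There are integers $j_1\geq k_1$ and $j_2\geq k_2$ with $j_1+j_2=d-2$.
\item[\rm(B)] $k_1+k_2\leq d(c+x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If at least two weights vanish, then (A) holds because every $w_i\leq1$. Otherwise, let $i_0$ be an index with the largest $r_i$. Then $w_i=1-dr_i$ for all $i\neq i_0$. Moreover, $w_{i_0}\leq\frac d2-dr_{i_0}$, because $d\geq2$ and $r_{i_0}\leq\frac12$. Summing and using Eq.~\eqref{r-facts}, we find
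$$k_1+k_2\leq\sum_iw_i\leq d-1+\frac d2-d(1-x)=d(c+x).$$
This is (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
For $0\leq G\leq1$, convexity of $f$ and $f(1)=1$ give $R(G)\leq G(1-x)$. This is at most $G(1-y)$ for every $y\in[0,x]$. It remains to treat $G=-g$. For $d\leq3$ we must show $R(-g)\leq g$. For $d\geq4$ we must find $y\in[0,\min\{x,c\}]$, independent of $g$, with $R(-g)\leq R_y(-g)$. We distinguish four cases, none of which depends on $g$.

\medskip
{\bf Case 1: $x\geq c$.} Since $d-2=2dc$, both (A) and (B) imply $k_1+k_2\leq2dx\leq2mx$. By Eq.~\eqref{key-1} and Lemma \ref{lem:ell}(b),
$$R(-g)/g\leq1-x+\frac14\Big(2x+\frac{k_1+k_2}m\Big)\leq1 .$$
So $y=0$ works. This case covers all pairs when $d=2$, since then $c=0$.

\medskip
{\bf Case 2: $d=3$ and $x<c=\frac16$.} Both (A) and (B) imply $k_1+k_2\leq1$, and Eq.~\eqref{key-2} gives $R(-g)\leq g$. This completes part (i).

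\medskip
{\bf Case 3: $d\geq4$, $x<c$, and (A) holds.} As $x<\frac12$, the function $\ell(\cdot,x)$ is increasing and concave. Among nonnegative integers with sum $d-2$, the pair $(n_1,n_2)$ is the most balanced. Therefore
$$\ell(k_1/m,x)+\ell(k_2/m,x)\leq\ell(j_1/m,x)+\ell(j_2/m,x)\leq\ell(n_1/m,x)+\ell(n_2/m,x).$$
By Eq.~\eqref{key-1}, the choice $y=x$ works.

\medskip
{\bf Case 4: $d\geq4$, $x<c$, and (B) holds.} For $0<u\leq c$, define
$$q(u)=\frac{d(c+u)}{2m},\qquad U(u)=u-1+2\ell(q(u),u).$$
Eq.~\eqref{key-1}, with the monotonicity and concavity of $\ell(\cdot,x)$, gives $R(-g)\leq gU(x)$.

Let $h=2n_1n_2/(n_1+n_2)$ be the harmonic mean of $n_1$ and $n_2$, and define $u_0$ by $d(c+u_0)=2h$. Explicitly,
$$u_0=c\quad(d\text{ even}),\qquad u_0=c-\frac1{d(d-2)}\quad(d\text{ odd}).$$
In both cases $u_0\geq c/2$, because $(d-2)^2\geq4$. For $u\leq u_0$ we have $q(u)\leq h/m$. Since $\ell$ is increasing in $q$ and convex in $1/q$,
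\begin{equation}\label{U-R}
U(u)\leq u-1+2\ell(h/m,u)\leq R_u(-g)/g\qquad(0<u\leq u_0).
\end{equation}
If $x\leq u_0$, we take $y=x$. If $u_0<x<c$, we take $y=u_0$. By Eq.~\eqref{U-R}, this choice works once we know that $U$ decreases on $[c/2,c]$.

To see this, put $b=u/q(u)$ and $z=\ell(q(u),u)/b$, and let a prime denote $\mathrm{d}/\mathrm{d}u$. Then $ub'/b=c/(c+u)\geq\frac12$. The expression
$$\ell(q(u),u)=\tfrac12\Big[1-b+\sqrt{(1+b)^2-4ub}\,\Big]$$
decreases in $u$ at fixed $b$. It also decreases in $b$ at fixed $u$, by Lemma \ref{lem:ell}(a). So $\ell(q(u),u)$ decreases with $u$, and hence $uz'\leq-z/2$. On $[c/2,c]$ we also have
$$0<z\leq\frac{q(u)}u\leq\frac{c+u}{2u}\leq\frac32 .$$
Eq.~\eqref{secular} reads $\ell=1-u+uz/(1+z)$. Consequently
$$U=1+u\,\frac{z-1}{z+1},\qquad U'=\frac{z^2-1+2uz'}{(z+1)^2}\leq\frac{z^2-z-1}{(z+1)^2}<0 .$$
This completes part (ii).
\end{proof}

\section*{Appendix C. The proofs of Theorems \ref{Thm2} and \ref{Thm3}}

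\begin{proof}[Proof of Theorem \ref{Thm3}]
A continuous $G$ cannot change sign on an interval where $|G|$ is monotone. By Sec.~\ref{sec:2}, the total increase of the trace distance of any pair is therefore $\sum_jR(G_j)$. For $d\leq3$, Theorem \ref{Thm1} bounds this sum by $B_++B_-$, and MUB pairs attain the bound. For $d\geq4$, Theorem \ref{Thm1} bounds it by $T(y)=\sum_jR_y(G_j)$ for some $y$, and the pair \eqref{family} attains $T(y)$.

Since $1-y\leq\ell\leq1$, we have $\big|R_y(G)-|G|\big|\leq y|G|$. So the series $T$ converges uniformly, and its right derivative at $y=0$ can be taken term by term. In particular, $T$ is continuous and Eq.~\eqref{multi} follows. By Lemma \ref{lem:ell}(d), $T$ is concave, with
$$T(0)=B_++B_-,\qquad T'(0)=B_--B_+ .$$
Hence $y=0$ is a maximum if and only if $B_+\geq B_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
There is one revival, with $g=\alpha/d$ and $m=(d+\alpha)/\alpha$, so $B_+=0<B_-$. Theorem \ref{Thm3} gives part (i), Eq.~\eqref{odd} with its concavity statement, and the strict inequality for $d\geq4$.

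For even $d$ we have $n_1/m=n_2/m=q_d$. Let $0<q<1$, $s=\sqrt{2+q}$ and $y_*=\frac{q(s+2)}{s(2s+3)}\in(0,1)$. Using $q=s^2-2$, one checks that $\Gamma=\Gamma(q)$ satisfies
$$1-(1-q)\Gamma=s^2y_*,\qquad\Gamma^2-1=\frac{s^2y_*^2}{q}.$$
Comparing coefficients of $y$ then gives the identity
$$\Big(\Gamma-y+\frac yq\Big)^2-\Big[\Big(1+\frac yq\Big)^2-\frac{4y^2}q\Big]=\frac{s^2}q\,(y-y_*)^2 .$$
As $\Gamma-y+y/q>0$ on $[0,1]$, it follows that
\begin{equation}\label{max-Gamma}
y-1+2\ell(q,y)\leq\Gamma(q),\qquad\text{with equality exactly at }y=y_* .
\end{equation}
This proves part (ii).

For odd $d$, the numbers $n_1/m$ and $n_2/m$ have arithmetic mean $q_d$ and harmonic mean $q_d-q_d/(d-2)^2$. Convexity of $\ell$ in $1/q$ and Eq.~\eqref{max-Gamma} give the lower bound in Eq.~\eqref{odd-bounds}. By Theorem \ref{Thm1}, the maximum in Eq.~\eqref{odd} is attained at some $y<\frac12$. There $\ell$ is concave in $q$, and Eq.~\eqref{max-Gamma} gives the upper bound.
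\end{proof}

\section*{Appendix D. The proof of Theorem \ref{Thm4}}

Let $g=\alpha/d$ and $\theta=3-2\sqrt2$, and note that $q_d=(d-2)/(2m)$. Every Helstrom matrix has trace norm at most $1$, and every Hermitian $X$ with $\|X\|_1=1$ is a Helstrom matrix. The monotonicity argument of Sec.~\ref{sec:2} applies to any Hermitian $X$. Hence $\NH/g$ is the maximum of
$$F=\|X-m\Delta(X)\|_1-(m-1)\|\Delta(X)\|_1$$
over Hermitian $X$ with $\|X\|_1=1$.

\medskip
{\bf The upper bound.} Write $X=A_1-A_2$, where $A_1,A_2\geq0$ are orthogonal and have traces $\pi_1+\pi_2=1$. In this appendix, put
$$x_i=X_{ii},\qquad x=\sum_i|x_i|,\qquad r_i=\min\{(A_1)_{ii},(A_2)_{ii}\},\qquad r=\sum_ir_i=\frac{1-x}2 .$$
If $\pi_1\pi_2>0$, then $A_1/\pi_1+A_2/\pi_2$ is bounded by the identity, which gives $r_i\leq\pi_1\pi_2$. If $\pi_1\pi_2=0$, then $r_i=0$. So $r_i\leq\frac14$ in all cases.

Apply Lemma \ref{lem:rank} to $A_1$ with $a_i=(x_i)_+$ and to $A_2$ with $a_i=(-x_i)_+$. We obtain $F\leq2(\lambda_1+\lambda_2)-1+x$ and $\lambda_k\leq r+t_k$, where
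$$t_1=\sum_{x_i>0}\frac{|x_i|(\lambda_1-mr_i)_+}{\lambda_1+m|x_i|},\qquad
t_2=\sum_{x_i<0}\frac{|x_i|(\lambda_2-mr_i)_+}{\lambda_2+m|x_i|}.$$
Set $L=r+t_1+t_2$. Then $F\leq2L$ and $\lambda_1,\lambda_2\leq L$. We may assume $2L>1$, since otherwise $F\leq1$.

Each term of $t_k$ is nondecreasing in $\lambda_k$. With $v_i=(1-mr_i/L)_+$ and $z_i=m|x_i|/L$, we therefore have
\begin{equation}\label{H-main}
2L-1=2(t_1+t_2)-x\leq\frac Lm\sum_i\Big(\frac{2v_iz_i}{1+z_i}-z_i\Big).
\end{equation}
For $0\leq v\leq1$ and $z\geq0$, maximizing over $z$ gives
$$\frac{2vz}{1+z}-z\leq(\sqrt{2v}-1)_+^2\leq\theta\,(2v-1)_+ ,$$
where the last step uses $\frac{\sqrt{2v}-1}{\sqrt{2v}+1}\leq\frac{\sqrt2-1}{\sqrt2+1}=\theta$. We claim that
\begin{equation}\label{H-count}
\sum_i(2v_i-1)_+\leq d-2 .
\end{equation}
Given this, Eq.~\eqref{H-main} yields $2L-1\leq2L\theta q_d$. Hence $F\leq2L\leq1/(1-\theta q_d)$, as required.

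Eq.~\eqref{H-count} is clear if two of the $v_i$ are at most $\frac12$. Otherwise, let $i_0$ be an index with the largest $r_i$. Then $v_i>\frac12$ for all $i\neq i_0$, and
$$S:=\sum_{i\neq i_0}(1-v_i)=\frac mL\,(r-r_{i_0}).$$
From $4z\leq(1+z)^2$ we get $2vz/(1+z)\leq(v+z)/2$. So Eq.~\eqref{H-main} also gives $2L-1\leq\frac L{2m}\sum_iv_i-\frac x2$. Using $x=1-2r$ and $d\leq m$, this becomes
\begin{equation}\label{H-aux}
2r\geq3L-1+\frac Lm\,(S+1-v_{i_0}).
\end{equation}
If $v_{i_0}>0$, the last term equals $r$. Then $r\geq3L-1>L$, which contradicts $r\leq L$. Hence $v_{i_0}=0$. Since $2r_{i_0}\leq\frac12<3L-1$, Eq.~\eqref{H-aux} now gives
$$\frac{2L}mS=2r-2r_{i_0}>\frac Lm\,(S+1).$$
Thus $S>1$, and the sum in Eq.~\eqref{H-count} equals $d-1-2S<d-2$. This proves the claim.

\medskip
{\bf An optimal ensemble.} For $d=2$, an MUB pair with equal probabilities attains the bound. For $d\geq3$, put
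$$L=\frac1{2(1-\theta q_d)},\qquad z=\sqrt2-1,\qquad x=2q_dLz,\qquad r=L-\frac x{1+z}>0 .$$
Since $2z/(1+z)-z=\theta$, we have $2r+x=1$. Let $|u\rangle$ be the uniform superposition of the levels $2,\ldots,d-1$, and let $\Pi$ project onto these levels. Take
$$X=\proj\xi-r\proj{\chi_2},\qquad|\xi\rangle=\sqrt r\,|\chi_1\rangle+\sqrt x\,|u\rangle .$$
This is the Helstrom matrix of two orthogonal pure states with probabilities $r+x$ and $r$. It satisfies $m\Delta(X)=Lz\Pi$. Because $r/L+x/(L+Lz)=1$, the only positive eigenvalue of $\proj\xi-Lz\Pi$ is $L$. This operator has trace $r+x-mx$ and annihilates $|\chi_2\rangle$. Therefore
$$F=\big[2L-(r+x-mx)\big]+r-(m-1)x=2L,$$
which proves Eq.~\eqref{Helstrom}. \qed

\section*{Appendix E. The proof of Theorem \ref{Thm5}}

{\bf The upper bound.} Take an orthogonal pair, with $X=\rho_1-\rho_2$ and $x=f(0)$. On $[0,1]$, the function $f$ is convex and nondecreasing, and its slope is at most $\frac12\|X-\Delta(X)\|_1\leq1+x$. Hence there is a positive measure $\mu$ on $[0,1)$ with
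$$f(G)=x+\int(G-a)_+\,\mathrm{d}\mu(a),\qquad\int\mathrm{d}\mu\leq1+x .$$
The condition $f(1)=1$ gives $\int(1-a)\,\mathrm{d}\mu=1-x$. Averaging the last two relations yields $\int(1-a/2)\,\mathrm{d}\mu\leq1$. Summing over the intervals where $G$ increases, we find
$$\mathrm{Var}^+f(G(p))=\int V(a)\,\mathrm{d}\mu(a)\leq\max_{0\leq a\leq1}\frac{V(a)}{1-a/2}.$$

{\bf The lower bound.} The value at $a=0$ is attained by an MUB pair. Let $0<a\leq1$. Split all $d$ levels into two sets of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Let $|\phi_1\rangle$ and $|\phi_2\rangle$ be their uniform superpositions, and put $Y=\proj{\phi_1}-\proj{\phi_2}$.

On a set of size $n$, the operator $\E_s(\proj{\phi_k})$ has the eigenvalue $s+(1-s)/n$ once and the eigenvalue $(1-s)/n$ with multiplicity $n-1$. Consequently
$$\tfrac12\|\E_s(Y)\|_1=1+C_d\,(s-1)_+\qquad\text{for all }s\geq0 .$$
The operator $\E_{1/a}(Y)$ is Hermitian and traceless, so it is proportional to the difference of two orthogonal states. Since $\E_G\E_{1/a}=\E_{G/a}$, this pair has
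$$f(G)=\frac{a+C_d\,(G-a)_+}{a+C_d\,(1-a)},\qquad\mathrm{Var}^+f(G(p))=\frac{V(a)}{1-a+a/C_d}.$$
Finally, $1-a+a/C_d\leq\frac2{C_d}(1-a/2)$, which gives the stated comparison of the two bounds. \qed

\begin{thebibliography}{99}
\bibitem{Riv2014} \'A. Rivas, S. F. Huelga and M. B. Plenio, Quantum non-Markovianity: characterization, quantification and detection, Rep. Prog. Phys. {\bf 77}, 094001 (2014).
\bibitem{Bre2016} H.-P. Breuer, E.-M. Laine, J. Piilo and B. Vacchini, Colloquium: Non-Markovian dynamics in open quantum systems, Rev. Mod. Phys. {\bf 88}, 021002 (2016).
\bibitem{Riv2010} \'A. Rivas, S. F. Huelga and M. B. Plenio, Entanglement and non-Markovianity of quantum evolutions, Phys. Rev. Lett. {\bf 105}, 050403 (2010).
\bibitem{Hall2014} M. J. W. Hall, J. D. Cresser, L. Li and E. Andersson, Canonical form of master equations and characterization of non-Markovianity, Phys. Rev. A {\bf 89}, 042120 (2014).
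\bibitem{BLP2009} H.-P. Breuer, E.-M. Laine and J. Piilo, Measure for the degree of non-Markovian behavior of quantum processes in open systems, Phys. Rev. Lett. {\bf 103}, 210401 (2009).
\bibitem{Wis2012} S. Wi{\ss}mann, A. Karlsson, E.-M. Laine, J. Piilo and H.-P. Breuer, Optimal state pairs for non-Markovian quantum dynamics, Phys. Rev. A {\bf 86}, 062108 (2012).
\bibitem{Mak2015} H. M\"akel\"a, Bounds for the divisibility-based and distinguishability-based non-Markovianity measures, arXiv:1411.7671.
\bibitem{Shr2018} U. Shrikant, R. Srikanth and S. Banerjee, Non-Markovian dephasing and depolarizing channels, Phys. Rev. A {\bf 98}, 032328 (2018).
\bibitem{Con2026} M. Consiglio, I. Khomchenko and T. J. G. Apollaro, Bath-state (in)dependence of non-Markovianity measures in quadratic open systems, arXiv:2610.39970.
\bibitem{Add2013} C. Addis, P. Haikka, S. McEndoo, C. Macchiavello and S. Maniscalco, Two-qubit non-Markovianity induced by a common environment, arXiv:1302.4259.
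\bibitem{Xu2025} W. Xu, M.-S. Li, B. Li, G.-M. Jiao and Z.-J. Zheng, The quantum non-Markovianity for a special class of generalized Weyl channel, arXiv:2503.10338.
\bibitem{Xu2026} W. Xu and V. Jagadish, Convexity and non-Markovianity of Weyl maps, arXiv:2605.23852.
\bibitem{Akh2026} A. Akhound, Exact closed-form quantum correlations of maximally entangled qudit states under arbitrary non-Markovian pure dephasing, arXiv:2607.19702.
\bibitem{Daf2004} S. Daffer, K. W\'odkiewicz, J. D. Cresser and J. K. McIver, Depolarizing channel as a completely positive map with memory, Phys. Rev. A {\bf 70}, 010304(R) (2004).
\bibitem{Chr2011} D. Chru\'sci\'nski, A. Kossakowski and \'A. Rivas, Measures of non-Markovianity: divisibility versus backflow of information, Phys. Rev. A {\bf 83}, 052128 (2011).
\bibitem{Wis2015} S. Wi{\ss}mann, B. Vacchini and H.-P. Breuer, Generalized trace distance measure connecting quantum and classical non-Markovianity, arXiv:1507.08867.
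\bibitem{BCD1989} R. Bhatia, M.-D. Choi and C. Davis, Comparing a matrix to its off-diagonal part, Oper. Theory Adv. Appl. {\bf 40}, 151 (1989).
\bibitem{Wat2018} J. Watrous, {\it The Theory of Quantum Information} (Cambridge University Press, 2018).
\bibitem{Gol1973} G. H. Golub, Some modified matrix eigenvalue problems, SIAM Rev. {\bf 15}, 318 (1973).
\end{thebibliography}

\end{document}
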